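\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[top=34mm, bottom=34mm, outer=30mm, inner=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm-intro}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{orga}{Organization of the paper}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sheafhom}{\mathop{\mathcal{H}\!\mathit{om}}\nolimits}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}

\title{Proper splinters via the absolute integral closure}
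\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krah and Vial proved that a connected proper splinter over a field of positive characteristic has trivial Nori fundamental group scheme, has negative Kodaira dimension unless it is a point, and has no nonzero global $1$-forms if it is smooth. We give a short proof of their theorem in the same generality. It rests on two facts, both proved here in a few lines: the absolute integral closure of the structure sheaf has no higher cohomology, and it retracts onto the structure sheaf.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{splinter} is a Noetherian scheme $X$ such that $\mcO_X\to f_*\mcO_Y$ has an $\mcO_X$-linear retraction whenever $f\colon Y\to X$ is finite and surjective. In positive characteristic, finite covers kill the higher cohomology of the structure sheaf of a proper variety, by work of Hochster--Huneke \cite{HH} and Bhatt \cite{Bh2}. The splinter property therefore restricts the global geometry of such a variety. The purpose of this note is to simplify the proof of the following result of Krah and Vial \cite[Thms.~A, B \& C]{KV}.

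\begin{thm-intro}[Krah--Vial]
Let $k$ be a field of positive characteristic and let $X$ be a connected splinter, proper over $k$.
\begin{enumerate}[label={\bf(\Alph*)}]
\item \emph{(Theorem~\ref{thm:A})} For every $x\in X(k)$, the Nori fundamental group scheme $\pi_1^N(X,x)$ is trivial. When $k$ is algebraically closed, all finite torsors over $X$ are trivial.
\item \emph{(Theorem~\ref{thm:B})} If $\dim X>0$, then $H^0(X,\mcO_X(nK_X))=0$ for every $n>0$.
\item \emph{(Theorem~\ref{thm:C})} If $X$ is smooth over $k$, then $H^0(X,\Omega^1_X)=0$.
\end{enumerate}
\end{thm-intro}

\subsection*{Earlier work}
In \cite{KV}, both (A) and (B) depend on lifting the splinter property to the total space of a finite torsor. This uses the exceptional inverse image functor and a nonsingular trace constructed from integrals of Hopf algebras \cite[Lems.~5.3 \& 7.1]{KV}. Statement (A) then follows by comparing Euler characteristics. For (B), a Frobenius splitting over $\bar k$ first reduces the problem to the case of a torsion canonical class. The splinter property is then lifted to the associated cyclic cover of the regular locus and extended across codimension two, which produces a splinter with trivial canonical class and contradicts Bhatt's vanishing theorem \cite[\S9]{KV}. The lifting lemma remains a key input in the recent generalizations of Vial \cite{Vi}.

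Li and Liu \cite[Thm.~3.8]{LL} prove (A) differently for projective schemes over an algebraically closed field on which an iterate of Frobenius splits along an ample divisor, a property that is not known for splinters. Using boundedness and uniform Serre vanishing, they show that a numerically flat bundle has no higher cohomology, and they then count its sections. For torsion line bundles the same count appears in \cite[Rmk.~5.6]{CR} and \cite[Prop.~9.4]{KV}.

\subsection*{A proof by one retraction}
Let $\mcO_X^+$ be the integral closure of $\mcO_X$ in an algebraic closure of the function field. This sheaf has no higher cohomology, and there is a retraction $\phi\colon\mcO_X^+\to\mcO_X$.

For (A), let $\pi\colon Y\to X$ be a finite torsor. The retraction makes the vector bundle $\pi_*\mcO_Y$ a direct summand of a sum of copies of $\mcO_X^+$, and the section count just mentioned shows that this bundle is trivial. We need no information on the singularities or on the dualizing sheaf of $Y$.

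For (B), a nonzero section $s$ of $\mcO_X(nK_X)$ gives a nonzero map
\[
\mcO_X^+\longrightarrow\omega_X,\qquad a\longmapsto\phi(s^{1/n}a),
\]
whereas $\Hom(\mcO_X^+,\omega_X)$ is dual to $H^{\dim X}(X,\mcO_X^+)=0$. This is the whole argument.

These two uses of $\phi$ are the contribution of this note. They remove the lifting theorem for torsors, and with it all the steps listed above for (B). The auxiliary lemmas are known. We credit them where they occur and prove them in full, so that neither the vanishing theorems of \cite{HH,Bh2}, nor the Cohen--Macaulay property of splinters, nor Riemann--Roch is assumed. For (C) we keep the strategy of \cite{KV}, whose input is now a special case of the proposition that proves (A). Beyond basic scheme theory, we quote only duality in top degree, the defining property of $\pi_1^N$, and classical facts on the Cartier operator and semilinear maps.

\begin{orga}
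Section~\ref{S:closure} establishes the two properties of $\mcO_X^+$. Statements (A), (B) and (C) are proved in Sections~\ref{S:torsors}, \ref{S:kodaira} and \ref{S:forms}. Section~\ref{S:kodaira} can be read directly after Section~\ref{S:closure}.
\end{orga}

\begin{conventions}
Throughout, $k$ is a field of characteristic $p>0$, and $V^\vee$ is the dual of a $k$-vector space $V$. A \emph{finite cover} is a finite surjective morphism, and a \emph{finite torsor} is an fppf torsor under a finite $k$-group scheme. All sheaves are Zariski sheaves.

A connected proper splinter $X$ is normal, hence integral, so that $H^0(X,\mcO_X)$ is a finite field extension of $k$. To see this, let $\nu\colon X'\to X$ be the normalization of $X_{\mathrm{red}}$. The map $\mcO_X\to\nu_*\mcO_{X'}$ is split injective. Its cokernel is thus a direct summand of $\nu_*\mcO_{X'}$ that vanishes at the generic points, and so is zero.
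\end{conventions}

\section{The absolute integral closure}\label{S:closure}

Let $X$ be an integral proper scheme over $k$, and fix an algebraic closure $\overline K$ of its function field $K$. We write $\mcO_X^+$ for the integral closure of $\mcO_X$ in the constant sheaf $\overline K$. It is quasi-coherent with generic stalk $\overline K$. By finiteness of normalization, it is the filtered union of the coherent $\mcO_X$-algebras $\mcA_L\coloneqq\mcO_X^+\cap L$, where $L$ runs through the finite extensions of $K$ inside $\overline K$.

The first lemma is due to Hochster--Huneke \cite[Thm.~1.2]{HH} and Bhatt \cite[Thm.~1.5]{Bh2}. Its proof is the ``equational lemma'' of \cite{HH} and \cite[Lem.~2.2]{HL} written in terms of sheaves; compare \cite[\S5]{Bh1}.

\begin{lemma}\label{lem:acyclic}
We have $H^i(X,\mcO_X^+)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Cohomology on $X$ commutes with filtered colimits, so a class $\alpha\in H^i(X,\mcO_X^+)$ comes from some $\beta\in H^i(X,\mcA_L)$. The latter space is finite-dimensional over $k$, and the $p$-th power map $F$ acts on it. Hence there is a relation $F^m\beta+c_1F^{m-1}\beta+\dots+c_m\beta=0$ with $c_j\in k$. In other words, $\alpha$ is killed by the morphism of abelian sheaves
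\[
P\colon\mcO_X^+\to\mcO_X^+,\qquad a\mapsto a^{p^m}+c_1a^{p^{m-1}}+\dots+c_ma.
\]
As the polynomial $P$ is monic, this morphism is surjective. The sections of $\ker P$ over any nonempty open subset are all the roots of $P$ in $\overline K$, so $\ker P$ is flasque and $H^i(X,\ker P)=0$. By the long exact sequence, $P$ is injective on $H^i(X,\mcO_X^+)$, and therefore $\alpha=0$.
\end{proof}

The second lemma is a standard passage to the limit, of the kind used in \cite[\S4]{BMP}.

\begin{lemma}\label{lem:retraction}
If $X$ is a splinter, then there is an $\mcO_X$-linear map $\phi\colon\mcO_X^+\to\mcO_X$ with $\phi(1)=1$.
\end{lemma}

\begin{proof}
We may replace $k$ by $H^0(X,\mcO_X)$. Evaluation at $1$ is then a linear form on each of the finite-dimensional spaces $V_L\coloneqq\Hom_{\mcO_X}(\mcA_L,\mcO_X)$, and it is nonzero because $X$ is a splinter. These forms are compatible with restriction, so they define a nonzero element of $\varinjlim V_L^\vee$. Take for $\phi$ any element of
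\[
\bigl(\varinjlim V_L^\vee\bigr)^\vee=\varprojlim V_L=\Hom_{\mcO_X}(\mcO_X^+,\mcO_X)
\]
that sends this element to $1$.
\end{proof}

\section{Vector bundles and finite torsors on proper splinters}\label{S:torsors}

We deduce (A) from a statement on vector bundles that become trivial on a finite cover. The relation between such bundles and $\pi_1^N$ is studied in \cite{AM,BdS}, but we will not need those results. We first compute Euler characteristics, by the d\'evissage argument of \cite[\S12, Thm.~2]{Mu}.

\begin{lemma}\label{lem:chi}
Let $X$ be a proper scheme over $k$ and let $\mcE$ be a vector bundle of rank $r$ on $X$. If $f^*\mcE$ is trivial for some finite cover $f\colon Y\to X$, then $\chi(\mcE)=r\chi(\mcO_X)$.
\end{lemma}

\begin{proof}
The function $\delta(\mcF)\coloneqq\chi(\mcE\otimes\mcF)-r\chi(\mcF)$ is additive on exact sequences of coherent sheaves. Suppose that it is not identically zero, and let $Z$ be minimal among the supports of the sheaves with $\delta\neq0$, endowed with its reduced structure. Every coherent sheaf has a finite filtration whose quotients are ideal sheaves on integral closed subschemes \cite[Tag~01YF]{St}. By minimality, $Z$ is therefore integral, and $\delta(\mcI)=\delta(\mcO_Z)$ for every nonzero ideal $\mcI\subseteq\mcO_Z$. Hence any $\mcF$ with support $Z$ satisfies $\delta(\mcF)=m\,\delta(\mcO_Z)$, where $m>0$ is its length at the generic point of $Z$. It follows that $\delta(\mcF)\ne0$ for \emph{every} such $\mcF$. But $\mcF=f_*\mcO_{f^{-1}(Z)}$ has support $Z$, and $\mcE\otimes\mcF\cong\mcF^{\oplus r}$ by the projection formula. This is a contradiction, and so $\delta(\mcO_X)=0$.
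\end{proof}

\begin{proposition}\label{prop:bundle}
Let $X$ be a connected proper splinter over $k$ with a point $x\in X(k)$. Let $\mcE$ be a vector bundle on $X$ such that $f^*\mcE$ is trivial for some finite cover $f\colon Y\to X$. Then $H^i(X,\mcE)=0$ for all $i>0$, and $\mcE$ is trivial.
\end{proposition}

\begin{proof}
Replacing $Y$ by a reduced irreducible component that dominates $X$, we may assume that $Y$ is integral. A $K$-embedding of its function field into $\overline K$ makes $f_*\mcO_Y$ a subalgebra of $\mcO_X^+$. Hence $\mcE\otimes\mcO_X^+\cong(\mcO_X^+)^{\oplus r}$, where $r$ is the rank of $\mcE$. By Lemma~\ref{lem:retraction}, $\mcE$ is a direct summand of this sheaf, so it has no higher cohomology by Lemma~\ref{lem:acyclic}. The same applies to $\mcO_X$. Since $X$ has a $k$-point, the field $H^0(X,\mcO_X)$ is $k$, and Lemma~\ref{lem:chi} gives
\[
\dim_kH^0(X,\mcE)=\chi(\mcE)=r\chi(\mcO_X)=r.
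\]
As $H^0(Y,\mcO_Y)$ is a field, a nonzero section of a trivial bundle on $Y$ vanishes nowhere. Pulling back to $Y$, we see that the same holds for sections of $\mcE$ and of $\det\mcE$. A basis $s_1,\dots,s_r$ of $H^0(X,\mcE)$ thus remains $k$-linearly independent in the fiber at $x$. So $s_1\wedge\dots\wedge s_r$ is nonzero, hence vanishes nowhere, and the $s_j$ trivialize $\mcE$.
\end{proof}

By \cite[Ch.~II]{No}, $\pi_1^N(X,x)$ is the profinite $k$-group scheme whose homomorphisms to a finite $k$-group scheme $G$ correspond bijectively to the isomorphism classes of $G$-torsors over $X$ with a marked $k$-point above $x$.

\begin{theorem}[Theorem~(A)]\label{thm:A}
Let $X$ be a connected proper splinter over $k$ and let $x\in X(k)$. Then $\pi_1^N(X,x)$ is trivial. If $k$ is algebraically closed, then so is every finite torsor over $X$.
\end{theorem}

\begin{proof}
Let $\pi\colon Y\to X$ be a torsor under a finite $k$-group scheme $G$, and let $y\in Y(k)$ lie above $x$. Since $Y\times_XY\cong Y\times_kG$, the vector bundle $\pi_*\mcO_Y$ is trivialized by the finite cover $\pi$. By Proposition~\ref{prop:bundle} it is trivial, so the map of $\mcO_X$-algebras
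\[
H^0(Y,\mcO_Y)\otimes_k\mcO_X\longrightarrow\pi_*\mcO_Y
\]
is an isomorphism. Evaluation at $y$ then defines an algebra map $\pi_*\mcO_Y\to\mcO_X$, that is, a section of $\pi$ through $y$. Thus every pointed finite torsor is trivial, and $\pi_1^N(X,x)$ is trivial. If $k$ is algebraically closed, a point $y$ always exists, so all finite torsors are trivial.
\end{proof}

\section{Proper splinters have no pluricanonical forms}\label{S:kodaira}

Let $X$ be a normal integral proper scheme of dimension $d$ over $k$. Its dualizing sheaf $\omega_X=\mcO_X(K_X)$ satisfies
\begin{equation}\label{eq:duality}
\Hom_{\mcO_X}(\mcF,\omega_X)\cong H^d(X,\mcF)^\vee
\end{equation}
functorially in the coherent sheaf $\mcF$, with no Cohen--Macaulay hypothesis \cite[Tag~0FVU]{St}. Both sides turn filtered colimits into limits, so \eqref{eq:duality} also holds for $\mcF=\mcO_X^+$.

\begin{theorem}[Theorem~(B)]\label{thm:B}
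Let $X$ be a connected proper splinter of dimension $d>0$ over $k$. Then $H^0(X,\mcO_X(nK_X))=0$ for every $n>0$.
\end{theorem}

\begin{proof}
Suppose that $s\in K^\times$ satisfies $\operatorname{div}(s)+nK_X\geq0$, and choose $t\in\overline K$ with $t^n=s$. At the generic point, the retraction of Lemma~\ref{lem:retraction} is a $K$-linear map $\phi\colon\overline K\to K$. Define
\[
\psi\colon\overline K\to K,\qquad \psi(a)\coloneqq\phi(ta).
\]
This map is $K$-linear, and it is nonzero since $\psi(t^{-1})=1$.

Let $\xi\in X$ be a point of codimension one and let $g\in K^\times$ be a local equation of $K_X$ at $\xi$. Then $(gt)^n=g^ns\in\mcO_{X,\xi}$, so that $gt\in\mcO^+_{X,\xi}$. For every $a\in\mcO^+_{X,\xi}$ we obtain $g\,\psi(a)=\phi(gta)\in\mcO_{X,\xi}$. Hence $\psi$ restricts to a map $\mcO_X^+\to\mcO_X(K_X)$, which is nonzero at the generic point. By \eqref{eq:duality} we get $H^d(X,\mcO_X^+)\neq0$, contradicting Lemma~\ref{lem:acyclic}.
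\end{proof}

\section{Global one-forms on smooth proper splinters}\label{S:forms}

For (C) we pass to an algebraic closure $\bar k$ of $k$. The following lemma is a case of \cite[\S5.3]{KV}; the proof writes out as a formula the adjunction used there.

\begin{lemma}\label{lem:basechange}
If $X$ is a proper splinter over $k$ with $H^0(X,\mcO_X)=k$, then $X_{\bar k}$ is a splinter.
\end{lemma}

\begin{proof}
A finite cover of $X_{\bar k}$ is the base change of a finite cover $Y\to X_\ell$ for some finite extension $\ell/k$, and it suffices to split the latter. Let $\mcA$ be the direct image of $\mcO_Y$ on $X$, and choose a retraction $\rho\colon\mcA\to\mcO_X$. The map
\[
\mcA\longrightarrow\sheafhom_k(\ell,\mcO_X)=\mcO_X\otimes_k\ell^\vee,\qquad a\longmapsto\bigl(c\mapsto\rho(ca)\bigr),
\]
is $\mcO_X\otimes_k\ell$-linear. It sends $1$ to a nonzero global section, that is, to a basis of the one-dimensional $\ell$-vector space $\ell^\vee$. The composite $\mcO_X\otimes_k\ell\to\mcA\to\mcO_X\otimes_k\ell^\vee$ is therefore an isomorphism.
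\end{proof}

Let $X$ be smooth over an algebraically closed field $k$, and let $B^1\subseteq Z^1\subseteq\Omega_X^1$ be the sheaves of locally exact and of closed forms. We use three classical facts.
\begin{enumerate}[label=(\roman*)]
\item There are exact sequences of abelian sheaves
\[
0\to\mcO_X\xrightarrow{F}\mcO_X\xrightarrow{d}B^1\to0
\quad\text{and}\quad
0\to B^1\to Z^1\xrightarrow{C}\Omega_X^1\to0,
\]
where the Cartier operator $C$ satisfies $C(a^p\eta)=aC(\eta)$ \cite[Thm.~7.2]{Ka}.
\item A closed form $\eta$ with $C\eta=\eta$ is Zariski-locally equal to $du/u$ for a unit $u$ \cite[Ch.~0, Thm.~2.1.17]{Il}.
\item A bijective $p$-linear endomorphism of a finite-dimensional $k$-vector space admits a basis of fixed vectors \cite[\S14]{Mu}.
\end{enumerate}
The argument below follows \cite[\S10]{KV}, which draws on \cite[Lem.~6.3.1]{AWZ}. Its last paragraph takes the place of the appeal to \cite[Prop.~4.3]{GK} made there.

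\begin{theorem}[Theorem~(C)]\label{thm:C}
Let $X$ be a connected splinter, smooth and proper over $k$. Then $H^0(X,\Omega_X^1)=0$.
\end{theorem}

\begin{proof}
By smoothness, $H^0(X,\mcO_X)$ is separable over $k$, so taking it as the base field affects neither smoothness nor $\Omega_X^1$. By Lemma~\ref{lem:basechange} and flat base change, we may then assume that $k$ is algebraically closed.

Proposition~\ref{prop:bundle} gives $H^1(X,\mcO_X)=H^2(X,\mcO_X)=0$. By (i), we have $H^1(X,B^1)=0$, and $C$ maps the subspace $H^0(X,Z^1)$ of $H^0(X,\Omega_X^1)$ onto $H^0(X,\Omega_X^1)$. Comparing dimensions, the two spaces are equal and $C$ is bijective on them. By (iii) applied to $C^{-1}$, it suffices to show that a global form $\eta$ with $C\eta=\eta$ is zero.

By (ii), write $\eta=du_i/u_i$ on an open cover of $X$. Then $d(u_i/u_j)=0$, so $u_i/u_j=g_{ij}^p$ for unique units $g_{ij}$. These form a cocycle, which defines a line bundle $\mcL$ with $F^*\mcL\cong\mcO_X$. The Frobenius of $X$ is a finite cover, so $\mcL$ is trivial by Proposition~\ref{prop:bundle}; that is, $g_{ij}=v_i/v_j$ for some units $v_i$. The functions $u_i/v_i^p$ now glue to a constant $c\in k^\times$, and $\eta=d(cv_i^p)/(cv_i^p)=0$.
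\end{proof}

\end{document}
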